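\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\let\epsilon\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Kronecker theorem for the spectral cocycle]{A Kronecker theorem for the top Lyapunov exponent of the spectral cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
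\keywords{Substitutions, spectral cocycle, Lyapunov exponents, twisted Birkhoff sums, Mahler measure}

\begin{abstract}
We determine when the top Lyapunov exponent of the spectral cocycle of a primitive substitution vanishes, provided that the underlying toral endomorphism is hyperbolic. This includes every primitive substitution of constant length. The exponent is zero if and only if, after an iteration and a finite cover of the torus, a rational change of basis makes the cocycle triangular with cyclotomic or zero diagonal entries. The criterion holds for every matrix of integer Laurent polynomials and extends Kronecker's theorem on the Mahler measure. We deduce that the exponent is positive whenever the Perron--Frobenius eigenvalue has degree at least three. In particular, the twisted Birkhoff sums of every irreducible Pisot substitution on three or more letters have power growth at almost every frequency. In constant length, the sums either have power growth or obey the same subexponential bound as those of the Thue--Morse substitution.
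\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the spectral cocycle of a substitution, introduced in \cite{BS20} and studied as the Fourier matrix cocycle in \cite{BGM}. Its entries are twisted Birkhoff sums. Its top Lyapunov exponent controls the local dimension of spectral measures and enters the criteria for singular spectrum in \cite{BGM,BS20,BS22,Y}.

This exponent is never negative. It vanishes for the Thue--Morse substitution, and Marshall-Maldonado \cite{MM} proved that the cocycle then grows at most like $\exp(C\sqrt{n\log\log n})$, with similar bounds for the factors of the subshift. We ask which substitutions have such small twisted sums. As an example, take the Fibonacci substitution $1\mapsto12,\ 2\mapsto1$ and the Tribonacci substitution $1\mapsto12,\ 2\mapsto13,\ 3\mapsto1$. Their cocycles are generated by
\[
\begin{pmatrix}1&z_1\\1&0\end{pmatrix}
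\qquad\text{and}\qquad
\begin{pmatrix}1&z_1&0\\1&0&z_1\\1&0&0\end{pmatrix}.
\]
Both determinants are monomials, so in both cases the Lyapunov exponents add up to zero. The top exponent of the first cocycle is zero. Our results show that the top exponent of the second is positive.

The exponent has been computed in families where a change of basis makes the cocycle triangular: binary substitutions of constant length \cite{BCM}, abelian bijective substitutions \cite{BGM}, and binary substitutions of non-constant length \cite{RS25,So}. There it is a Mahler measure, and Kronecker's theorem tells when it is zero. For a general substitution, subadditivity only supplies upper bounds. Some positivity results are given in \cite{So}, and positivity for typical interval exchanges of higher genus is proved in \cite{RS23}. We show that triangular cocycles are the only source of a zero exponent.

Let $\zeta$ be a primitive substitution on $\A$ with matrix $M$ and Perron--Frobenius eigenvalue $\theta$. A \emph{frequency space} is a rational $M^T$-invariant subspace $V\subset\R^\A$ which contains a positive vector, and on which $M^T$ has no eigenvalue of modulus $0$ or $1$. The main examples are:
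\begin{itemize}
\item the diagonal, when $\zeta$ has constant length;
\item the whole space, when $M$ has no eigenvalue of modulus $0$ or $1$;
\item the smallest rational subspace $V_\theta$ containing the Perron--Frobenius eigenvector of $M^T$, when $\theta$ has no conjugate on the unit circle.
\end{itemize}
Let $\chi_V(\zeta)$ be the top exponent of the spectral cocycle $\CC_\zeta$ for the Haar measure of the torus $V/(V\cap\Z^\A)$. A Laurent polynomial is called \emph{cyclotomic} if it has the form $\epsilon z^\alpha\prod_j(1-\epsilon_jz^{\alpha_j})$, where $\epsilon,\epsilon_j$ are roots of unity and $\alpha_j\neq0$.

\begin{theorem}\label{main}
Let $V$ be a frequency space of a primitive substitution $\zeta$. Then $\chi_V(\zeta)=0$ if and only if there are integers $n,N\geq1$ and an invertible matrix $P$ of rational functions on the torus, with algebraic coefficients, such that
\[
P\big((M^T)^n\xi\big)^{-1}\,\CC_\zeta(N\xi,n)\,P(\xi)
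\]
is upper triangular and each diagonal entry is zero or cyclotomic.
\end{theorem}

The same criterion holds for any matrix of integer Laurent polynomials over a hyperbolic toral endomorphism (Theorem \ref{kron}). For substitutions it leads to an obstruction which depends on $\theta$ alone.

\begin{theorem}\label{pos}
Let $\zeta$ be a primitive substitution whose Perron--Frobenius eigenvalue has degree at least three over $\Q$. Then $\chi_V(\zeta)>0$ for every frequency space $V$.
\end{theorem}

The Thue--Morse and Fibonacci substitutions show that degrees one and two must be excluded. We next state two consequences for the shift action, where the cocycle is evaluated on the diagonal $\omega\vec1$.

\begin{cor}\label{pisot}
Let $\zeta$ be an irreducible Pisot substitution on at least three letters. There is $\chi>0$ such that $\frac1n\log\|\CC_\zeta(\omega\vec1,n)\|\to\chi$ for almost every $\omega$.
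\end{cor}

\begin{cor}\label{dich}
Let $\zeta$ be primitive of constant length $q\geq2$, and put
\[
\mathcal S_L(\omega)=\max_{a\in\A}\ \sup_{x\in X_\zeta}\Big|\sum_{j=0}^{L-1}\delta_{x_j,a}\,e^{2\pi ij\omega}\Big|.
\]
If the criterion of Theorem \ref{main} holds on the diagonal, there is $C>0$ such that, for almost every $\omega$ and all large $L$,
\[
\mathcal S_L(\omega)\leq\exp\big(C\sqrt{\log L\,\log\log\log L}\,\big).
\]
Otherwise there is $\gamma>0$ such that $\limsup_L\log\mathcal S_L(\omega)/\log L=\gamma$ for almost every $\omega$.
\end{cor}

Eigenvalues on the unit circle, and in particular Salem numbers, are not covered. Outside the Pisot and constant length cases, our results concern almost every point of the torus, that is, almost every roof vector in $V$ and almost every frequency. We do not obtain a uniform lower bound for the positive exponents; on two letters this is already a case of Lehmer's problem \cite{BCM}.

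The proof begins with the invariance principle of Furstenberg and Ledrappier \cite{L}, in the spirit of \cite{AV,V}. For fiber bunched cocycles with one exponent, this principle gives continuous invariant flags and conformal structures \cite{KS}. Our cocycles need not be fiber bunched and their determinants may vanish, but we prove that the invariant objects are rational. An arithmetic argument then excludes conformal blocks of dimension greater than one. For Theorem \ref{pos} we use the invariant section found in \cite{RS25}, and show that its zero at the origin is incompatible with an invariant flag.

Section 2 collects definitions and quoted results. Section 3 proves that a zero exponent forces a triangular form, assuming the rationality of invariant line fields. Section 4 contains the converse and Corollary \ref{dich}. Section 5 contains the proofs of Theorem \ref{pos} and Corollary \ref{pisot}. The rationality theorem is proved in the Appendix.

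\section{Background}
\subsection{Substitutions}
We follow \cite{Q}. A substitution $\zeta$ maps each letter of a finite alphabet $\A$ to a non-empty word, and $X_\zeta$ denotes its subshift. The entry $M(a,b)$ counts the letters $a$ in $\zeta(b)$. We assume that $M$ is primitive and $\theta>1$. The substitution is \emph{irreducible Pisot} if the characteristic polynomial of $M$ is irreducible and all eigenvalues other than $\theta$ have modulus less than one.

\subsection{Rational cocycles}
Let $E$ be a $k\times k$ integer matrix which is \emph{hyperbolic}, meaning that no eigenvalue has modulus $0$ or $1$. It acts ergodically on $\T^k=\R^k/\Z^k$, and $\R^k=V^u\oplus V^s$ is the sum of its expanding and contracting subspaces.

Write $e(x)=e^{2\pi ix}$ and $z^\alpha=e(\langle\alpha,\xi\rangle)$. From now on ``polynomial'' means Laurent polynomial in $z$, unless we say otherwise. We regard polynomials as periodic functions of $\xi\in\C^k$, or as functions on $(\C^*)^k$, where $E$ acts as a finite unramified covering. Thus polynomials without a common factor still have none after composition with $E$. If $f\neq0$ is rational, then $\log|f|\in L^2(\T^k)$, and its mean is the Mahler measure $\mm(f)$.

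A \emph{cocycle} is a square matrix $B$ of rational functions. We put
\[
B_n(\xi)=B(E^{n-1}\xi)\cdots B(\xi),\qquad \chi(B)=\lim_n\frac1n\int\log\|B_n\|.
\]
We call $B$ \emph{invertible} if $\det B\not\equiv0$. Its Lyapunov exponents are then finite, with sum $\mm(\det B)$. They coincide exactly when $\|B_n\|\|B_n^{-1}\|=e^{o(n)}$ almost everywhere, and in this case we say that $B$ has \emph{one exponent}.

The cocycles $B$ and $(P\circ E)^{-1}BP$, with $P$ rational and invertible, are \emph{equivalent}. A \emph{lift} of $B$ is a cocycle $B_n(N\xi)$ over $E^n$, with $n,N\geq1$. Lifting multiplies the exponents by $n$, and any two lifts have a common lift.

A subspace $W$ of $\C(z)^r$ is \emph{invariant} if $B(\xi)W(\xi)\subset W(E\xi)$. We call $B$ \emph{strongly irreducible} if no lift has a proper non-zero invariant subspace. When $B$ has coefficients in $\Qb$, it suffices to consider subspaces over $\Qb(z)$, since the finitely many coefficients of an invariant subspace can be specialized to $\Qb$ without changing its dimension. In particular the Galois conjugates $B^\tau$ of a strongly irreducible cocycle are strongly irreducible.

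\subsection{The spectral cocycle}
If $\zeta(a)=w_1\dots w_l$, set
\[
\CC_\zeta(\xi)(a,b)=\sum_{j=1}^{l}\delta_{w_j,b}\,e(\xi_{w_1}+\dots+\xi_{w_{j-1}}),\qquad\xi\in\R^\A.
\]
This is a cocycle over $M^T$, and its iterates are $\CC_\zeta(\xi,n)=\CC_{\zeta^n}(\xi)$. Restriction to invariant subtori is considered in \cite{Y}. On a frequency space we use a basis of $V\cap\Z^\A$ and take $E=M^T|_V$. Each iterate then has an entry which is a non-zero integer polynomial, so $\chi_V(\zeta)\geq0$.

A telescoping sum gives the invariant section of \cite{RS25,So}:
\begin{equation}\label{section}
\CC_\zeta(\xi)\,\mathbf s(\xi)=\mathbf s(M^T\xi),\qquad\mathbf s(\xi)=\big(1-e(\xi_b)\big)_{b\in\A}.
\end{equation}

\subsection{Kronecker's theorem and the invariance principle}
\begin{theorem}[\cite{Bo,Sm}]\label{boyd}
A non-zero integer polynomial $f$ satisfies $\mm(f)\geq0$, with equality exactly when $f$ is cyclotomic.
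\end{theorem}

The next result is the case of Ledrappier's theorem that we need.

\begin{theorem}[\cite{L}]\label{led}
If an invertible $r\times r$ cocycle $B$ has one exponent, there is a measurable family of probability measures $\nu_\xi$, $\xi\in\T^k$, on $\PP^{r-1}(\C)$ such that $\nu_{E\xi}=B(\xi)_*\nu_\xi$ almost everywhere.
\end{theorem}

Indeed, such a family always exists over the natural extension of $E$, and by \cite{L} it depends only on the point of $\T^k$. For complex matrices one applies this on $\PP(\R^{2r})$ and projects.

\section{Results}
Throughout this section $E$ is hyperbolic. Since $\chi_V(\zeta)\geq0$, Theorem \ref{main} is a special case of the following one.

\begin{theorem}\label{kron}
Let $A$ be a square matrix of integer polynomials. Then $\chi(A)\leq0$ if and only if some lift of $A$ is equivalent over $\Qb(z)$ to an upper triangular cocycle whose diagonal entries are zero or cyclotomic.
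\end{theorem}

We prove necessity here and sufficiency in Section 4.

\subsection{Cocycles with one exponent}
The analytic part of the argument is the next theorem, which is proved in the Appendix.

\begin{theorem}\label{rational}
Let $B$ be an invertible $r\times r$ cocycle with one exponent. If $F:\T^k\to\PP^{r-1}(\C)$ is measurable and $F(E\xi)=B(\xi)F(\xi)$ almost everywhere, then $F$ agrees almost everywhere with a rational map.
\end{theorem}

For $k=1$, the covering argument in the next proof is familiar from the theory of Mahler functions \cite{N}.

\begin{lemma}\label{schur}
Let $B$ be invertible and strongly irreducible, with one exponent.
\begin{enumerate}
\item There is no measurable family $\mathcal W(\xi)$ of non-empty finite sets of proper non-zero subspaces such that $\mathcal W(E\xi)=B(\xi)\mathcal W(\xi)$ almost everywhere.
\item If $X$ is a rational matrix and $X\circ E=f\,BXB^{-1}$ for a rational function $f\neq0$, then $X$ is a scalar matrix.
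\end{enumerate}
\end{lemma}
\begin{proof}
(1) Keep only the subspaces of least dimension $j$. By ergodicity, $j$ and their number $t$ are constant. The product of their Pl\"ucker vectors spans an invariant line for $\mathrm{Sym}^t\Lambda^jB$, which has one exponent. This line is rational by Theorem \ref{rational}. Subsets of $\T^k$ of positive measure are Zariski dense. Hence $\mathcal W$ continues to a $t$-sheeted algebraic covering of a Zariski open subset of $(\C^*)^k$, and $B$ identifies this covering, generically, with its pullback by $E$.

Let $\Delta$ be the union of the finitely many irreducible hypersurfaces around which the monodromy is non-trivial. As $E$ is unramified, $E^{-1}\Delta=\Delta$. A squarefree equation $Q$ of $\Delta$ therefore satisfies $Q\circ E=cz^\alpha Q$ for some $c\neq0$ and $\alpha$. It follows that $E^T$ permutes the finite set of differences of exponents of $Q$. Since $E^T$ has no non-zero periodic vector, $Q$ is a monomial and $\Delta$ is empty.

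The monodromy thus factors through $\pi_1((\C^*)^k)=\Z^k$. After replacing $\xi$ by $N\xi$, all the sheets are single valued, and hence rational. The cocycle permutes them, so an iterate preserves each one. This contradicts strong irreducibility.

(2) Otherwise the eigenspaces of $X(\xi)$ would form a family as in (1).
\end{proof}

\begin{prop}\label{dist}
Let $B$ be invertible and strongly irreducible, with one exponent and with coefficients in $\Qb$. There is a non-zero polynomial $p$ over $\Qb$ such that, for all $n\geq0$ and almost all $\xi$,
\[
|p(\xi)\,p(E^n\xi)|\ \|B_n(\xi)\|\,\|B_n(\xi)^{-1}\|\leq1.
\]
\end{prop}
\begin{proof}
Take $\nu_\xi$ from Theorem \ref{led}. Suppose that $\nu_\xi$ charges a proper subspace with positive probability, and hence almost surely. Among the charged subspaces of least dimension, finitely many have maximal mass, because their pairwise intersections are null. These contradict Lemma \ref{schur}(1). So almost every $\nu_\xi$ vanishes on all proper subspaces.

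Following \cite{Ty}, consider
\[
h\longmapsto\int\log\frac{v^*hv}{v^*v}\,d\nu_\xi([v])
\]
on the positive Hermitian matrices of determinant one. In a suitable basis a geodesic has the form $\mathrm{diag}(e^{ta_i})$ with $\sum a_i=0$. Along it the function is strictly convex, with asymptotic slope $\max a_i>0$. There is therefore a unique minimum, which is measurable in $\xi$ and equivariant up to scalars. Rescale it to a matrix $h(\xi)$ of trace one. Then
\begin{equation}\label{conf}
B(\xi)^*h(E\xi)B(\xi)\ \text{ is proportional to }\ h(\xi).
\end{equation}
On $\T^k$ the entries of $B^*$ are rational functions with algebraic coefficients, and the cocycle $h\mapsto(B^*)^{-1}hB^{-1}$ has one exponent. By Theorem \ref{rational}, $h$ is rational.

If $h'$ is another rational solution of \eqref{conf} of trace one, then Lemma \ref{schur}(2) applies to $h^{-1}h'$ and gives $h'=h$. Thus $h$ is fixed by all automorphisms of $\C$ over $\Qb$, and has algebraic coefficients.

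By \eqref{conf}, $\|B_n\|\|B_n^{-1}\|\leq\kappa(\xi)\kappa(E^n\xi)$, where $\kappa=(\|h\|\|h^{-1}\|)^{1/2}$. The eigenvalues of $h$ lie in $(0,1]$, so $\kappa\leq1/\det h$. A small rational multiple of the numerator of $\det h$ is the required $p$.
\end{proof}

\subsection{Admissible cocycles}
The diagonal blocks of a polynomial cocycle need not be polynomial, so we work in a larger class. A polynomial is \emph{integral} if its coefficients are algebraic integers.

\begin{definition}
A cocycle $B$ over $\Qb(z)$ is \emph{admissible} if $\chi(B^\tau)\leq0$ for all its Galois conjugates, and there is a polynomial $Q\neq0$ over $\Qb$ such that all entries of $QB_n$ are integral polynomials for every $n\geq0$.
\end{definition}

Lifts of admissible cocycles are admissible.

\begin{lemma}\label{subq}
Let $W$ be an invariant subspace over $\Qb(z)$ of an admissible cocycle $B$. In suitable bases, the cocycles $B'$ and $B''$ induced on $W$ and on the quotient are admissible.
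\end{lemma}
\begin{proof}
Choose a coordinate projection $\pi$ which is an isomorphism on $W$, and let $\iota$ be its rational inverse. Then $B_n'=\pi B_n\iota$. Next choose a matrix $\pi'$ of integral polynomials, of full row rank and with kernel $W$, and a rational right inverse $\iota'$. Then $B_n''=(\pi'\circ E^n)B_n\iota'$. Both conditions follow from these formulas and their conjugates.
\end{proof}

\begin{lemma}\label{det}
If $B$ is admissible and invertible, then $\det B=c\,(g\circ E)/g$ with $c$ cyclotomic and $g$ an integral polynomial. All exponents of all conjugates of $B$ vanish.
\end{lemma}
\begin{proof}
Let $r$ be the size of $B$ and $b_n=\det B_n$, so that $Q^rb_n$ is integral. Let $g$ be the least common denominator of the $b_n$, $n\geq0$, scaled to be integral. Put $c=gb_1/(g\circ E)$. We have
\[
gb_{n+1}=c\cdot(gb_n)\circ E,
\]
and the polynomials $(gb_n)\circ E$ have no common factor. Hence $c$ is a polynomial.

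The Gauss norm at a finite place $v$ is multiplicative and invariant under composition with $E$. So $|c|_v^n=|b_n|_v\leq|Q|_v^{-r}$ for all $n$, and $c$ is integral. Moreover $\mm(c^\tau)$ is the sum of the exponents of $B^\tau$, which is at most zero.

Apply Theorem \ref{boyd} to the product of the conjugates of $c$. It shows that every $\mm(c^\tau)$ is zero, which gives the last assertion. It also shows that $c$ is a constant $\gamma$ times a cyclotomic polynomial. The number $\gamma$ is an algebraic integer all of whose conjugates have modulus one, so it is a root of unity.
\end{proof}

\subsection{Sparse orbits}
Fix a finite set $\Gamma\subset\C^l$. A vector of polynomials is \emph{$t$-sparse} if it is a sum of at most $t$ terms $vz^\alpha$, with $v\in\Gamma$ and distinct $\alpha$.

\begin{lemma}\label{sparse}
Let $\mathcal LX=U\cdot(X\circ E)$, where $U\in GL_l(\C(z))$. Suppose that for some $X\neq0$ and some $t$, all the $\mathcal L^nX$, $n\geq0$, are $t$-sparse. Then $\mathcal L^nX'=z^\alpha X'$ for some $X'\neq0$, $n\geq1$ and $\alpha$.
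\end{lemma}
\begin{proof}
Choose $X$ so that $t$ is minimal. If the supports of the $\mathcal L^nX$ have bounded diameter, two of these vectors differ by a monomial factor, and we are done.

Otherwise we may pass to a sequence $n_i$ along which
\[
\mathcal L^{n_i}X=\sum_{j=1}^Jz^{\alpha_{j,i}}Y_j,\qquad J\geq2,
\]
with fixed non-zero polynomial vectors $Y_j$ and $|\alpha_{j,i}-\alpha_{j',i}|\to\infty$ for $j\neq j'$. Fix $n\geq0$. Along a further subsequence, group the terms of the $t$-sparse vector $\mathcal L^{n_i+n}X$ in the same manner. We obtain
\[
\sum_{j=1}^Jz^{(E^T)^n\alpha_{j,i}}\,\mathcal L^nY_j=\mathcal L^{n_i+n}X=\sum_{j=1}^{J'}z^{\beta_{j,i}}Y_j'.
\]
Multiply by a common denominator of the $\mathcal L^nY_j$. Each side is now a sum of non-zero polynomial vectors whose supports have bounded diameter and drift apart. For large $i$ the summands must therefore agree in pairs.

Thus $J'=J\geq2$, and $\mathcal L^nY_1$ is a monomial times one of the $Y_j'$. In particular it is $(t-1)$-sparse. This holds for every $n$, which contradicts minimality.
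\end{proof}

\begin{prop}\label{rankone}
An admissible, invertible, strongly irreducible cocycle has size one.
\end{prop}
\begin{proof}
Suppose that $B$ has size $r\geq2$, and take $c,g$ from Lemma \ref{det}. Proposition \ref{dist} applies to each of the finitely many conjugates $B^\tau$, and gives polynomials $p_\tau$. Choose an integer polynomial $p\neq0$ such that $p/g$, $p/Q^r$ and all the $p/p_\tau$ are integral polynomials. Fix a non-zero integer matrix $Y$ of trace zero, and put
\[
X_n=p\cdot(p\circ E^n)\,B_n^{-1}YB_n.
\]
The conjugates $X_n^\tau$ are bounded on $\T^k$, uniformly in $n$.

We claim that the entries of $X_n$ are integral polynomials. Write $c_n=\prod_{j<n}c\circ E^j$. Since $\det B_n=c_n(g\circ E^n)/g$, the matrix
\[
c_nX_n=g\cdot\big((p/g)\circ E^n\big)\cdot p\,\adj(B_n)YB_n
\]
has integral polynomial entries. The irreducible factors of $c_n$ have the form $1-\epsilon z^\alpha$ with $\alpha$ primitive. The zeros of such a factor on $\T^k$ are Zariski dense in its zero set, so a rational function bounded on $\T^k$ has no pole along it. Thus $X_n$ is polynomial. It is integral because all Gauss norms of $c_n$ equal one.

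The coefficients of the $X_n$ lie in a fixed number field. By Parseval's identity, the sum of the squared moduli of these coefficients and of their conjugates is bounded independently of $n$. Hence the $X_n$ are $t$-sparse for a fixed $t$ and a fixed finite set $\Gamma$. They have trace zero, and
\[
X_{n+1}=\frac{p}{p\circ E}\,B^{-1}(X_n\circ E)B.
\]
Apply Lemma \ref{sparse} on the space of matrices of trace zero. We get $n\geq1$ and $X'\neq0$, of trace zero, such that $X'\circ E^n$ is a non-zero rational multiple of $B_nX'B_n^{-1}$. By Lemma \ref{schur}(2) for the lift $B_n$, the matrix $X'$ is scalar. This is impossible.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{kron}]
If $\chi(A)\leq0$, then $A$ is admissible. We show by induction on the size that every admissible $B$ has a lift of the stated form.

If some lift has a proper non-zero invariant subspace, choose one over $\Qb(z)$. Apply the induction hypothesis to the two blocks of Lemma \ref{subq}, and pass to a common lift.

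Otherwise $B$ is strongly irreducible. Its kernel is an invariant subspace, so either $B$ is the zero matrix of size one, or $B$ is invertible. In the second case it has size one by Proposition \ref{rankone}, and is equivalent to a cyclotomic polynomial by Lemma \ref{det}.
\end{proof}

\section{Subexponential growth}
The next proposition completes the proofs of Theorems \ref{kron} and \ref{main}. For $k=1$ we use the law of the iterated logarithm in the same way as \cite{MM}.

\begin{prop}\label{growth}
Suppose that a polynomial cocycle $A$ has a lift equivalent to a triangular cocycle with zero or cyclotomic diagonal entries. Then almost everywhere
\[
\log^+\|A_n(\xi)\|=O_\xi(\sqrt n\log^2n).
\]
If $k=1$ and $E=q\geq2$, there is a constant $C$ such that almost everywhere $\log\|A_n(\xi)\|\leq C\sqrt{n\log\log n}$ for all large $n$.
\end{prop}
\begin{proof}
As $A$ is bounded, we may replace it by the lift. For rational $f$, square integrability and the Borel--Cantelli lemma give $\max_{j\leq n}\log^+|f(E^j\xi)|=o(\sqrt n)$ almost everywhere.

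Let $r$ be the size of $A$. An entry of the $n$-th iterate of the triangular cocycle is a sum of $O(n^r)$ products. Each product consists of fewer than $r$ off-diagonal entries and at most $r$ runs of a diagonal entry. Consequently
\[
\log^+\|A_n(\xi)\|\leq2r\max_c\,\max_{l\leq n}\Big|\sum_{j<l}\log|c(E^j\xi)|\Big|+o(\sqrt n),
\]
where $c$ runs over the non-zero diagonal entries. It remains to bound the Birkhoff sums of
\[
\varphi=\log|1-\epsilon z^\alpha|=-\operatorname{Re}\sum_{l\geq1}\epsilon^lz^{l\alpha}/l.
\]
The correlation $\int\varphi\cdot\varphi\circ E^j$ vanishes unless $(E^T)^j\alpha=\lambda\alpha$ for an integer $\lambda$. In that case it is $O(1/|\lambda|)$, and $|\lambda|$ is exponentially large in $j$ by hyperbolicity. So the Birkhoff sums have variance $O(n)$, and they are $O(\sqrt n\log^2n)$ almost everywhere by \cite{GK}.

For $k=1$, the function $\varphi$ is piecewise monotone, square integrable and of mean zero. The bounded law of the iterated logarithm for such functions over expanding maps \cite{DGM} gives the second estimate.
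\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
A word of length $L$ in $X_\zeta$ is a concatenation of blocks $\zeta^j(a)$, with at most $2q$ blocks for each $j\leq\log_qL$. Hence
\[
\mathcal S_L(\omega)\leq2q\sum_{j\leq\log_qL}\|\CC_\zeta(\omega\vec1,j)\|.
\]
In the other direction, $\mathcal S_{q^n}(\omega)$ bounds every entry of $\CC_\zeta(\omega\vec1,n)$. If the criterion holds, apply Proposition \ref{growth}. If it fails, the exponent $\chi$ on the diagonal is positive by Theorem \ref{main}, and the two bounds give $\gamma=\chi/\log q$.
\end{proof}

\section{Top Lyapunov exponents in degree at least three}
In this section we prove Theorem \ref{pos}. Suppose that $\deg\theta\geq3$ and $\chi_V(\zeta)=0$. By Theorem \ref{main}, some lift $A(\xi)=\CC_\zeta(N\xi,n_0)$, over $E=(M^T)^{n_0}|_V$, preserves a complete rational flag:
\begin{equation}\label{flag}
A(\xi)W_j(\xi)\subset W_j(E\xi),\qquad\dim W_j=j.
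\end{equation}
We show that no such flag exists.

\subsection{Restriction to the Perron torus}
Since $V$ contains a positive vector, it contains the Perron--Frobenius eigenvector, and hence $V_\theta$. Choose a chain of $E$-invariant complex subspaces from $V\otimes\C$ down to $V_\theta\otimes\C$, each of codimension one in the preceding one.

We restrict the flag along this chain. At each step, divide the Pl\"ucker vector of $W_j$ by the largest possible power of a linear equation of the next subspace. The restriction of the quotient is non-zero. It is a multiple of a transversal derivative of the Pl\"ucker vector, and so it is again the restriction of a vector of polynomials in $z$. At generic points of the smaller subspace, the new flag is the limit of the old one. Since \eqref{flag} is a closed condition, it persists.

We may therefore assume that $V=V_\theta$, which has dimension $k=\deg\theta\geq3$. As $\theta$ is strictly larger than the moduli of its other conjugates, all its powers have degree $k$. So no power of $E$ has a proper non-zero rational invariant subspace in $V$.

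\begin{lemma}\label{finite}
A proper algebraic subset $Z\subset(\C^*)^k$ with $E(Z)\subset Z$ is finite.
\end{lemma}
\begin{proof}
Suppose that $0<\dim Z<k$. Since $E$ is a finite map, some power of it maps a component of maximal dimension onto itself. By \cite{BiG}, the tropical variety of this component is a finite union of rational polyhedral cones of dimension $\dim Z$. It is preserved by the same power of $E$. A further power then preserves the span of one of these cones, a contradiction.
\end{proof}

\subsection{The obstruction at the origin}
Let $R=\C[z^{\pm1}]$, let $\nn$ be the maximal ideal of the point $\xi=0$, and write $E^*f=f\circ E$. On row vectors define $\phi(v)=(E^*v)A$. Let $\mathfrak a$ be the ideal generated by the entries of $\mathbf s(N\xi)$. By \eqref{section}, multiplication by this column gives an exact sequence
\begin{equation}\label{koszul}
0\longrightarrow K\longrightarrow R^\A\longrightarrow\mathfrak a\longrightarrow0
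\end{equation}
in which $\phi$ preserves $K$ and induces $E^*$ on $\mathfrak a$. The coordinates $\xi_b$ span the dual of $V$, so $\mathfrak aR_\nn=\nn R_\nn$.

We use the local cohomology $H^i=H^i_\nn$; see \cite{BrS}. The endomorphism $E^*$ of $R_\nn$ sends generators of the maximal ideal to generators. Therefore $E^*$-semilinear maps act on $H^i$, compatibly with composition and with long exact sequences. Since $k\geq3$, we have $H^i(R)=0$ for $i\leq2$. Thus \eqref{koszul} gives
\begin{equation}\label{H2}
H^2(K)\cong H^1(\mathfrak a)\cong H^0(R/\mathfrak a)=\C,
\end{equation}
and $\phi$ acts on this space as the identity.

Now intersect $K$ with the annihilators of the $W_j$. By \eqref{flag}, this gives a $\phi$-invariant filtration of $K$ whose quotients are torsion free of rank at most one. Each non-zero quotient is isomorphic to an ideal $I\subset R$ whose elements have no common factor. On it $\phi$ has the form $f\mapsto c\,E^*f$ with $c$ rational. The elements of $E^*I$ have no common factor either, so $c\in R$.

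Let $J$ be the ideal generated by all the $E^{*i}I$, $i\geq0$. It is already generated by those with $i\leq n$, for some $n\geq1$. We have $E^*J\subset J$, so $R/J$ has finite length by Lemma \ref{finite}. Hence
\[
H^2(J)\cong H^1(R/J)=0.
\]
Put $c_i=\prod_{j<i}E^{*j}c$. Then $c_iE^{*i}I=\phi^i(I)\subset I$, and $c_i$ divides $c_n$ for $i\leq n$. It follows that $c_nJ\subset I$. So $\phi^n$ is the composition
\[
I\xrightarrow{\ E^{*n}\ }J\xrightarrow{\ c_n\ }I,
\]
and it is zero on $H^2(I)$.

The long exact sequences of the filtration now show that $\phi$ is nilpotent on $H^2(K)$. This contradicts \eqref{H2} and proves Theorem \ref{pos}.

\subsection{Pisot substitutions}
\begin{proof}[Proof of Corollary \ref{pisot}]
Take $V=\R^\A$ and $E=M^T$. Then $\chi=\chi_V(\zeta)>0$ by Theorem \ref{pos}. The cocycle is invertible, because $\det\CC_\zeta(0)=\det M\neq0$.

We have $V=\R\vec1\oplus V^s$. By the theorems of Oseledets and Fubini, for almost every $\omega$ there is $s\in V^s$ such that $\xi=\omega\vec1+s$ is Oseledets regular, with finite exponents and top exponent $\chi$. Excluding countably many $\omega$, we may also assume that all the matrices $\CC_\zeta(E^j\omega\vec1)$ are invertible.

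Ruelle's perturbation theorem \cite[Theorem 4.1]{R} says that, given $\eta>0$, a bounded regular sequence of matrices with finite exponents keeps its exponents under perturbations of size at most $\delta e^{-\eta j}$, for some $\delta>0$. The matrices $\CC_\zeta(E^j\xi)$ and $\CC_\zeta(E^j\omega\vec1)$ are exponentially close. So, for $\eta$ small and $j_0$ large, we may replace the first by the second for all $j\geq j_0$ without changing the exponents. Changing the first $j_0$ invertible factors does not affect them either.
\end{proof}

\section{Appendix}
Here we prove Theorem \ref{rational}. We show in turn that $F$ is meromorphic along the stable and unstable leaves, that it is meromorphic on $\C^k$, and that it is rational.

\subsection{Preliminary lemmata}
The first lemma is a measurable version of Bernstein's theorem on separately analytic functions, and we follow his method. In its proof, polynomials are ordinary polynomials.

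\begin{lemma}\label{cross}
Let $f$ be a measurable vector function on $\R^a\times\R^b$. Suppose that almost every slice $f(\cdot,s)$ and almost every slice $f(u,\cdot)$ agree almost everywhere with meromorphic functions on $\C^a$ and $\C^b$, respectively. Then there is a polydisc with real center on whose real points $f$ agrees almost everywhere with a holomorphic function.
\end{lemma}
\begin{proof}
For some $\rho,C>0$ there is a set of positive measure of points $(u,s)$ at which both slices are holomorphic, and bounded by $C$, on polydiscs of radius $\rho$. This condition is measurable, since such functions form a compact set for convergence in measure.

Rescale a small cube around a density point to $I\times I'=[-1,1]^{a+b}$. For any prescribed $\Lambda\geq2$ we obtain sets $K\subset I$ and $K'\subset I'$, of relative measure at least $1/2$, such that the slices at $u\in K$ and at $s\in K'$ are holomorphic and bounded by $C$ on the polydiscs of radius $\Lambda$.

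Let $\Pi_n$ and $\Pi_n'$ be the orthogonal projections of $L^2(K)$ and $L^2(K')$ onto the polynomials of degree at most $n$ in each variable. Taylor's formula shows that $f-\Pi_nf$ and $f-\Pi_n'f$ have norm $O(\Lambda^{-n})$ in $L^2(K\times K')$. The same is then true of $f-f_n$, where $f_n=\Pi_n\Pi_n'f$.

By the multivariate Remez inequality \cite{BrG} and Bernstein's growth estimate, there is $C_1=C_1(a,b)$ such that every polynomial $p$ of degree at most $n$ in each variable satisfies $|p|\leq C_1^{n+1}\|p\|_{L^2(K\times K')}$ on the polydisc of radius $2$. Choose $\Lambda>C_1$. Then $f_n$ converges uniformly on this polydisc to a holomorphic function, which equals $f$ almost everywhere on $K\times K'$. The slices are meromorphic, so the equality extends first to almost all of $I\times K'$, and then to almost all of $I\times I'$.
\end{proof}

\begin{lemma}\label{hartogs}
Let $\Omega\subset\C^a\times\C^b$ be a domain containing a polydisc $D'\times D''$ and the set $\C^a\times\Sigma$, where $\Sigma\subset D''\cap\R^b$ has positive measure in $\R^b$. If $f$ is meromorphic on $\Omega$, its restriction to $D'\times D''$ extends meromorphically to $\C^a\times D''$.
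\end{lemma}
\begin{proof}
A meromorphic function on any domain of $\C^{a+b}$ is a quotient of two holomorphic functions \cite{KaS}. So we may assume that $f$ is holomorphic, and that $D'$ is centered at $0$. Expand $f=\sum_nf_n(u,s)$, with $f_n$ homogeneous of degree $n$ in $u$.

The plurisubharmonic functions $\frac1n\log\max_{|u|\leq1}|f_n(u,s)|$ on $D''$ are locally uniformly bounded above. They tend to $-\infty$ on $\Sigma$, which is not pluripolar. Hence they tend to $-\infty$ locally uniformly on $D''$; see \cite{Kl}. The series therefore converges on $\C^a\times D''$.
\end{proof}

\subsection{Analyticity along the leaves}
Let $B$ and $F$ be as in Theorem \ref{rational}, with $r\geq2$. Multiplying by a common denominator, we may assume that $B$ is polynomial. The next proof adapts the entropy argument behind \cite{L} to holonomies which exist only almost everywhere, as in \cite{V}.

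\begin{lemma}\label{leaf}
Let $W$ be $V^s$ or $V^u$. For almost every $\xi$ there is an entire map $\Phi:W\otimes\C\to\C^r$, with $\Phi(0)\neq0$, such that $F(\xi+w)=[\Phi(w)]$ for almost every $w\in W$.
\end{lemma}
\begin{proof}
We work on the natural extension of $E$. This is a compact group on which $E$ is invertible and $\R^k$ acts by translations. If $W=V^s$, put $S=E$ and $D=\adj B$. If $W=V^u$, put $S=E^{-1}$ and $D=B\circ E^{-1}$. In both cases $S$ contracts $W$, and
\[
F(\xi)=D^{(n)}(\xi)F(S^n\xi),\qquad D^{(n)}(\xi)=D(\xi)D(S\xi)\cdots D(S^{n-1}\xi).
\]
Almost everywhere, both $K_n(\xi)=\|D^{(n)}(\xi)\|\|D^{(n)}(\xi)^{-1}\|$ and $\|D(S^n\xi)^{-1}\|$ are $e^{o(n)}$.

Put $H_n(\xi,w)=D^{(n)}(\xi+w)D^{(n)}(\xi)^{-1}$. Then $H_{n+1}=H_n(\mathrm{Id}+Y_n)$, and for $w$ in a bounded subset of $W\otimes\C$,
\[
\|Y_n\|\leq C\,K_n(\xi)\,\|D(S^n\xi)^{-1}\|\,|S^nw|.
\]
The right side decays exponentially. So $H_n(\xi,\cdot)$ converges to an entire function $H(\xi,\cdot)$ with $H(\xi,0)=\mathrm{Id}$. In particular $H(\xi,w)$ is invertible for almost every real $w$. It suffices to prove that
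\[
G_\xi(w)=H(\xi,w)^{-1}F(\xi+w)
\]
is almost everywhere constant in $w$.

Let $\xi$ have the Haar distribution, let $g_0,g_1,\dots$ be standard Gaussian vectors in $W$, all independent, and put $U_n=\sum_{j\geq n}S^jg_j$. Fix $\epsilon>0$ and a large integer $N$. Partition $\PP^{r-1}(\C)$ into $O(e^{2r\epsilon N})$ Borel sets of diameter at most $e^{-\epsilon N}$, and denote by $\langle v\rangle$ the set containing $v$.

Let $h_n$ be the conditional entropy of $\langle F(\xi+U_n)\rangle$ given $\xi$. Since $\xi+S^ng_n$ again has the Haar distribution, the conditional entropy of the same variable given $(\xi,g_n)$ is $h_{n+1}$. Its mutual information with $g_n$, given $\xi$, is therefore $h_n-h_{n+1}$. These differences have sum at most $2r\epsilon N+O(1)$, so one of them with $N\leq n<2N$ is at most $2r\epsilon+O(1/N)$. The triple $(\xi,g_n,U_n)$ has the same law as $(S^n\xi,g_0,S^nU_0)$. Thus, for this $n=n(N)$,
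\begin{equation}\label{info}
\mathrm I(g_0;Z\mid\xi)\leq2r\epsilon+O(1/N),\qquad Z=\big\langle F(S^n(\xi+U_0))\big\rangle.
\end{equation}

Now
\[
H_n(\xi,U_0)^{-1}F(\xi+U_0)=D^{(n)}(\xi)\,F(S^n(\xi+U_0)),
\]
and $D^{(n)}(\xi)$ acts on projective space with Lipschitz constant $O(K_n(\xi)^2)$. So this point is within $O(K_n(\xi)^2e^{-\epsilon N})$ of a function of $(\xi,Z)$. As $N\to\infty$, the error tends to zero and the point tends to $G_\xi(U_0)$, almost surely. For continuous $\psi$ with $|\psi|\leq1$, Pinsker's inequality and \eqref{info} give
\[
\mathbb E\,\Big|\mathbb E\big[\psi(G_\xi(U_0))\mid\xi,g_0\big]-\mathbb E\big[\psi(G_\xi(U_0))\mid\xi\big]\Big|\leq2\sqrt{r\epsilon}.
\]
As $\epsilon$ is arbitrary, the left side is zero.

Since $U_0=g_0+U_1$, this says that the convolution of $\psi\circ G_\xi$ with a non-degenerate Gaussian is constant. Gaussian convolution is injective on bounded functions, so $\psi\circ G_\xi$ is constant almost everywhere. A countable separating family of functions $\psi$ completes the proof.
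\end{proof}

\subsection{Meromorphic continuation}
Choose a homogeneous coordinate $F_1$ of $F$ which does not vanish almost everywhere. By Lemma \ref{leaf}, its zero set is null or conull on almost every leaf of either family. Hence that set is null. Put $f=(F_j/F_1)_j$.

If $V^s=0$, then $f$ is meromorphic on $\C^k$ by Lemma \ref{leaf}. Otherwise Lemma \ref{cross} gives a polydisc $\mathcal D=\mathcal D^u\times\mathcal D^s$, with real center, on which $f$ is holomorphic. The space $V^u$ is dense modulo $\Z^k$: its rational hull is invariant, and on a non-zero quotient $E$ would be a non-singular integer contraction. After a translation by $\Z^k$ we may thus assume that $0\in\mathcal D^s$.

Consider the convex open subsets of $\C^k$, invariant under complex conjugation, on which some meromorphic function agrees with $f$ at almost every real point. A non-empty intersection of two such sets is convex and contains real points. These extensions therefore glue to a meromorphic function on the union of all the sets. By periodicity and the equation $F\circ E=BF$, the family of sets is invariant under $\Z^k$ and under $E^{\pm1}$.

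Let $\mathcal D'$ be the polydisc with the same center as $\mathcal D$ and half its radius. By recurrence in the natural extension, almost every real point $\xi\in\mathcal D'$ belongs to $E^n\mathcal D'+\Z^k$ for infinitely many $n$. The corresponding translates of $E^n\mathcal D$ cover $\xi+V^u\otimes\C$. Lemma \ref{hartogs} now extends $f$ from $\mathcal D$ to $(V^u\otimes\C)\times\mathcal D^s$. By Lemma \ref{leaf}, this extension agrees with $f$ at almost every real point. The images of this set under $E^{-n}$ exhaust $\C^k$. So $F$ is a $\Z^k$-periodic meromorphic map on $\C^k$.

\subsection{Rationality}
Write $F=[\Phi]$, where $\Phi$ is entire and its zero set has codimension at least two. Put $\psi=\log\|\Phi\|$ and $\xi=x+iy$. The measures $\partial_j\bar\partial_l\psi$ are periodic.

We use a version of the Ronkin function. Let $\Theta_{jl}(y)$ be the real part of the average of $\partial_j\bar\partial_l\psi$ over $x\in\T^k$. This matrix is symmetric and positive semidefinite, and $\partial_{y_i}\Theta_{jl}=\partial_{y_j}\Theta_{il}$. Hence $4\Theta$ is the Hessian of a convex function $\mathcal R$ on $\R^k$, defined up to an affine function. The construction applies to any plurisubharmonic function with periodic Levi form, and it is additive.

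We have $B\Phi=c\cdot(\Phi\circ E)$ with $c$ entire. Thus
\[
\psi\circ E+\log|c|=\psi+\gamma,\qquad\gamma=\log\frac{\|B\Phi\|}{\|\Phi\|},
\]
where $\gamma$ is periodic and $\gamma\leq C(1+|y|)$. Apply the construction to this identity. Up to affine functions, the term $\gamma$ contributes its average over $x$. The term $\log|c|$ contributes a convex function, which has an affine minorant. It follows that $\mathcal R(Ey)\leq\mathcal R(y)+C(1+|y|)$. The same argument with $\adj B$ gives the opposite inequality, so
\[
|\mathcal R(Ey)-\mathcal R(y)|\leq C(1+|y|).
\]
Iterate this backwards for $y\in V^u$, and forwards for $y\in V^s$, until the orbit enters the unit ball. We get $\mathcal R(y)\leq C'(1+|y|)$ on both subspaces. By convexity such a bound holds on $\R^k$, so $\mathcal R$ is Lipschitz.

The mass of $\partial_{y_j}^2\mathcal R$ on lines parallel to the $j$-th axis is therefore bounded. By Fubini's theorem, for almost all values of the other variables, the curve $z_j\mapsto F$ on $\C^*$ has finite Fubini--Study area. Such a curve is rational.

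For each $j$, the degree of this curve has a fixed bound on a set of parameters of positive measure. For a component of $f$, a bound on the degree is expressed by the vanishing of a Wronskian, which is an analytic condition. So, on a polydisc where $f$ is holomorphic, it is rational in each variable for all values of the others. By Hurwitz's theorem \cite[Chapter IX]{BM}, $f$ is rational. This proves Theorem \ref{rational}.

\end{document}
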